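\documentclass[11pt,reqno]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sink}{sink}
\DeclareMathOperator{\Sink}{Sink}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\AO}{AO}
\DeclareMathOperator{\imag}{Im}
\newcommand{\ori}{\mathcal{O}}
\newcommand{\defin}[1]{\textcolor{blue}{\emph{#1}}}

\title[A Recurrence for Sink Polynomials]{Sink Polynomials of Unit Interval Graphs and a Three-Term Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

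\begin{document}

\begin{abstract}
The elementary coefficients of the chromatic quasisymmetric function of a
natural unit interval graph, summed over partitions of a given length, count
acyclic orientations by sinks and ascents. Alexandersson and Saud Maia Leite
deduced from the weighted Chudnovsky--Seymour theorem that the resulting sink
polynomial is real-rooted for all nonnegative ascent weights. We give a short
proof from the definitions. The sink polynomials of the initial subgraphs
satisfy a three-term recurrence, and at a nonreal point its two summands
cannot cancel. We also give self-contained proofs of the companion theorems
for claw-free graphs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Sinks of acyclic orientations enter the theory of symmetric functions through
the elementary basis. Consider the natural unit interval graph \(H_h\) of a
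Hessenberg function \(h\) on \([n]\), and let \(c_\lambda(q)\) be the
coefficient of \(e_\lambda\) in its chromatic quasisymmetric function.
Refining a theorem of R.~P.~Stanley~\cite[Theorem~3.3]{Stanley1995},
J.~Shareshian and M.~L.~Wachs~\cite[Theorem~5.3]{SW2016} showed that
\[
\sum_{\lambda\vdash n}c_\lambda(q)\,t^{\ell(\lambda)}=S^a_{H_h}(t;q),
\]
where the right-hand side counts the acyclic orientations of \(H_h\) with a
factor \(t\) for each sink and a factor \(q\) for each ascent.

The main theorem of P.~Alexandersson and
L.~Saud Maia Leite~\cite[Theorem~5.2]{AS2026} states that, for every
\(q\geq0\), all zeros of this polynomial are real and nonpositive. Their
proof refines it to a family of polynomials, one for each set of marked
vertices. An induction that rescales a system of vertex weights at every step
identifies the whole family with weighted independence polynomials. The zeros
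are then located by the theorem of M.~Chudnovsky and
P.~Seymour~\cite{CS2007} on claw-free graphs, as extended to weights by
A.~Engstr\"om~\cite{Engstrom2007}. That theorem has further proofs by
B.~Lass~\cite{Lass2012}, by F.~Bencs~\cite{Bencs2018}, and by J.~D.~Leake and
N.~R.~Ryder~\cite{LR2019}.

We prove the same statement (Theorem~\ref{thm:main}) without marked vertices,
vertex weights or independence polynomials, and without quoting any theorem.
The point is that the sink polynomial needs no refinement. If \(S_k\) is the
sink polynomial of the first \(k\) vertices, then
\begin{equation}\label{eq:shape}
S_k=a_kS_{k-1}+b_k(t-1)S_{m_k},
\end{equation}
where \(a_k>0\), \(b_k\geq0\), and the indices \(m_k<k\) are nondecreasing
(Proposition~\ref{prop:recurrence}). For \(t\) in the upper half-plane, the
two summands make an angle smaller than \(\pi\), so their sum is not zero
(Lemma~\ref{lem:angle}).

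This proof shares one step with \cite{AS2026}, namely the description of the
ways to add a vertex to an acyclic orientation (Lemma~\ref{lem:insertion}).
It appears there in the proof of Proposition~3.4, and the resulting encoding
of acyclic orientations of unit interval graphs was used earlier by
P.~Alexandersson and G.~Panova~\cite[Section~9]{AP2018}. Real-rootedness for
recurrences of the shape \eqref{eq:shape} is also not new: J.~Ahlberg and
P.~Alexandersson~\cite{AA2026} treat such a recurrence by interlacing in their
work on tilings. We instead follow ratios of consecutive terms at one complex
point, in the manner of O.~J.~Heilmann and E.~H.~Lieb~\cite{HL1972}. Our
contribution is the recurrence for sink polynomials and the direct proof that
it allows.

Two companion theorems in \cite{AS2026} concern acyclic orientations of
chordal claw-free graphs and arbitrary orientations of claw-free graphs. For
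completeness we prove these too (Theorem~\ref{thm:clawFree}). Here we keep the
expansion over independent sets used in \cite{AS2026}, and we derive the
weighted Chudnovsky--Seymour theorem itself from Lemma~\ref{lem:angle}. The
reduction to paths and cycles is that of Leake and
Ryder~\cite[Theorem~3.5]{LR2019}. We replace their use of compatible
polynomials by the linear dependence step from the usual proof of
Carath\'eodory's theorem.

Section~\ref{sec:preliminaries} fixes notation and describes the insertion of
a vertex. Section~\ref{sec:unitInterval} derives the recurrence and completes
the proof of the main theorem. Section~\ref{sec:clawFree}, on which that proof
does not depend, treats claw-free graphs.

\section{Preliminaries}\label{sec:preliminaries}

Let \(G\) be a simple graph on \([n]=\{1,\dotsc,n\}\). In an orientation
\(\ori\) of \(G\), a \defin{sink} is a vertex with no outgoing edge, and an
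\defin{ascent} is an edge \(i\to j\) with \(i<j\). We denote the set of sinks
by \(\Sink(\ori)\), its size by \(\sink(\ori)\), and the number of ascents by
\(\asc(\ori)\). With \(\AO(G)\) the set of acyclic orientations, put
\[
S^a_G(t;q)\coloneqq\sum_{\ori\in\AO(G)}q^{\asc(\ori)}t^{\sink(\ori)}.
\]
Throughout, \(q\geq0\) is a fixed real number and \(0^0=1\). We write
\([d]_q=1+q+\dotsb+q^{d-1}\), so that \([0]_q=0\) and \([d+1]_q\geq1\).

Let \(G_k\) be the subgraph induced by \([k]\), with \(G_0\) the empty graph.
Let \(B_k\) be the set of neighbors of \(k\) that are smaller than \(k\), and
put \(d_k=|B_k|\).

\begin{lemma}[Insertion]\label{lem:insertion}
Suppose that \(B_k\) is a clique. Every \(\ori\in\AO(G_{k-1})\) extends to
exactly \(d_k+1\) acyclic orientations \(\ori_0,\dotsc,\ori_{d_k}\) of
\(G_k\), where \(\asc(\ori_r)=\asc(\ori)+r\) and
\[
\Sink(\ori_r)=
\begin{cases}
\Sink(\ori),&r<d_k,\\
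(\Sink(\ori)\setminus B_k)\cup\{k\},&r=d_k.
\end{cases}
\]
\end{lemma}

\begin{proof}
Put \(d=d_k\). Since \(\ori\) is acyclic, we can list \(B_k\) as
\(u_1,\dotsc,u_d\) with \(u_i\to u_j\) whenever \(i<j\). To avoid a directed
triangle \(k\to u_i\to u_j\to k\), the vertices pointing to \(k\) must be
\(u_1,\dotsc,u_r\) for some \(0\leq r\leq d\). This extension \(\ori_r\) has
\(r\) new ascents. It is acyclic: a directed cycle would pass through
\(u_i\to k\to u_j\) with \(i\leq r<j\), and the shortcut \(u_i\to u_j\) would
give a directed cycle in \(\ori\).

If \(r<d\), then \(k\) points to \(u_d\), and the old vertices
\(u_1,\dotsc,u_r\) that gain an outgoing edge already pointed to \(u_d\). So
the sinks do not change. If \(r=d\), then all of \(B_k\) points to the new
sink \(k\).
\end{proof}

We say that \(\ori_r\) is obtained by \defin{inserting \(k\) at position \(r\)}.

\section{The acyclic sink polynomial of unit interval graphs}
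\label{sec:unitInterval}

In this section, we find the recurrence \eqref{eq:shape} and use it to prove
the main theorem.

\subsection{A three-term recurrence}

Let \(h\) be a \defin{Hessenberg function}, that is,
\(h(1)\leq\dotsb\leq h(n)\) are integers with \(i\leq h(i)\leq n\). In the
\defin{natural unit interval graph} \(G=H_h\), two vertices \(i<j\) are
adjacent when \(j\leq h(i)\). Put
\[
m_k\coloneqq|\{i:h(i)<k\}|.
\]
Then \(m_1\leq\dotsb\leq m_n\), \(m_k<k\), and
\(B_k=\{m_k+1,\dotsc,k-1\}\). This set is a clique, because each of its
elements \(i\) has \(h(i)\geq k\). We abbreviate \(S^a_{G_k}(t;q)\) to
\(S_k\), so that \(S_0=1\).

\begin{proposition}\label{prop:recurrence}
For \(1\leq k\leq n\),
\begin{equation}\label{eq:recurrence}
S_k=[d_k+1]_q\,S_{k-1}+(t-1)\,q^{d_k}\Bigl(\,\prod_{i\in B_k}[d_i]_q\Bigr)S_{m_k}.
\end{equation}
\end{proposition}

\begin{proof}
A clique contains at most one sink. By Lemma~\ref{lem:insertion}, inserting
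\(k\) into \(\ori\in\AO(G_{k-1})\) therefore preserves the number of sinks,
with one exception. If the position is \(d_k\) and \(\ori\) has no sink in
\(B_k\), the number grows by one. Hence
\[
S_k=[d_k+1]_q\,S_{k-1}+(t-1)\,q^{d_k}\,T,
\]
where \(T\) is the part of \(S_{k-1}\) coming from orientations with no sink
in \(B_k\).

Each acyclic orientation of \(G_{k-1}\) arises uniquely from one of
\(G_{m_k}\) by inserting the vertices \(i\in B_k\), in increasing order, at
positions \(r_i\). If \(r_i=d_i\) for some \(i\), then the last such vertex
becomes a sink and remains one. If \(r_i<d_i\) for all \(i\), then the sink
set never changes, and so it misses \(B_k\). Thus
\(T=\bigl(\prod_{i\in B_k}[d_i]_q\bigr)S_{m_k}\).
\end{proof}

\begin{example}
For \(h=(3,4,4,4)\), the graph is \(K_4\) without the edge \(\{1,4\}\). Here
\((m_k)=(0,0,0,1)\) and \((d_k)=(0,1,2,2)\). The recurrence gives \(S_1=t\),
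\(S_2=[2]_qt\), \(S_3=[2]_q[3]_qt\), and
\[
S_4=[3]_qS_3+(t-1)q^2[2]_qS_1=[2]_q^2[4]_q\,t+q^2[2]_q\,t^2.
\]
The last term counts the two orientations in which \(1\) and \(4\) are sinks.
\end{example}

\subsection{Real-rootedness}

In the next lemma, arguments of complex numbers are real numbers that we do
not reduce modulo \(2\pi\).

\begin{lemma}\label{lem:angle}
Let \(0\leq m_1\leq\dotsb\leq m_n\) be integers with \(m_k<k\), let \(a_k>0\)
and \(b_k\geq0\), and let \(z\neq0\) have argument \(\theta\in(0,\pi)\).
Define
\[
f_0=1,\qquad f_k=a_kf_{k-1}+b_kzf_{m_k}\quad(1\leq k\leq n).
\]
Then \(f_0,\dotsc,f_n\) are nonzero, and they have arguments
\(0=\varphi_0\leq\dotsb\leq\varphi_n\) with
\(\varphi_k\leq\varphi_{m_k}+\theta\) for all \(k\geq1\).
\end{lemma}

\begin{proof}
Assume the claim for \(f_0,\dotsc,f_{k-1}\). Then
\[
\frac{f_k}{f_{k-1}}=a_k+ce^{\mathrm{i}\psi},
\qquad\text{where } c\geq0 \text{ and }
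\psi=\varphi_{m_k}+\theta-\varphi_{k-1}.
\]
We have \(0\leq\psi\leq\theta\). Indeed, \(\psi=\theta\) for \(k=1\), and for
\(k\geq2\) the inequalities \(m_{k-1}\leq m_k\leq k-1\) give
\[
\varphi_{k-1}-\theta\leq\varphi_{m_{k-1}}\leq\varphi_{m_k}\leq\varphi_{k-1}.
\]
Since \(a_k>0\) and \(0\leq\psi<\pi\), the number
\(a_k+ce^{\mathrm{i}\psi}\) is nonzero and has an argument
\(\delta\in[0,\psi]\). Take \(\varphi_k=\varphi_{k-1}+\delta\).
\end{proof}

\begin{theorem}[{Alexandersson--Saud Maia Leite~\cite[Theorem~5.2]{AS2026}}]
\label{thm:main}
Let \(h\) be a Hessenberg function and let \(q\geq0\). Then all zeros of
\(S^a_{H_h}(t;q)\) are real and nonpositive.
\end{theorem}

\begin{proof}
If \(\imag t>0\), then Lemma~\ref{lem:angle} applies to
\eqref{eq:recurrence} with \(z=t-1\) and shows that \(S_n\neq0\). By
conjugation, there is no zero with \(\imag t<0\) either. For \(t>0\), every
term of \(S_n\) is nonnegative, and the orientation without ascents
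contributes a positive one.
\end{proof}

\section{Sink polynomials of claw-free graphs}\label{sec:clawFree}

In this section, we show that Lemmas~\ref{lem:insertion} and~\ref{lem:angle}
also lead to the two companion theorems. Recall that \(G\) is
\defin{claw-free} if no vertex has three pairwise nonadjacent neighbors, and
\defin{chordal} if its only induced cycles are triangles. Every chordal graph
can be labeled so that all the sets \(B_k\) are cliques~\cite{FG1965}.

\subsection{Independence polynomials}

For vertex weights \(p_v\geq0\) and \(z\in\mathbb C\), put
\[
Z(G)\coloneqq\sum_{I\text{ independent}}z^{|I|}\prod_{v\in I}p_v.
\]
Induced subgraphs inherit the weights. Let \(N[v]\) consist of \(v\) and its
neighbors. An independent set has at most one vertex in a clique \(K\), so
\begin{equation}\label{eq:clique}
Z(G)=Z(G-K)+z\sum_{v\in K}p_v\,Z(G-N[v]).
\end{equation}

\begin{proposition}[Chudnovsky--Seymour~\cite{CS2007}, Engstr\"om~\cite{Engstrom2007}]
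\label{prop:independence}
If \(G\) is claw-free and \(\imag z>0\), then \(Z(G)\neq0\).
\end{proposition}

\begin{proof}
Fix \(z\), with argument \(\theta\in(0,\pi)\), and suppose that \(G\) is a
weighted claw-free graph with \(Z(G)=0\) and as few vertices as possible. Then
\(G\) is nonempty and connected, since \(Z\) is multiplicative over components.

Suppose that \(G\) contains a triangle \(K\). Any three complex numbers are
linearly dependent over \(\mathbb R\), so
\(\sum_{v\in K}c_vZ(G-N[v])=0\) for some real numbers \(c_v\), at least one of
them positive. For \(v\in K\), replace \(p_v\) by \(p_v-sc_v\), where
\(s=\min\{p_v/c_v:c_v>0\}\). The graphs on the right of \eqref{eq:clique}
avoid \(K\), so \(Z(G)\) is still zero. The new weights are nonnegative and
one of them vanishes. Deleting that vertex contradicts minimality.

Having no triangle and no claw, \(G\) has maximum degree at most two, so it is
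a path or a cycle. For a path \(P\) with vertices \(1,\dotsc,\ell\) in order,
let \(f_k\) be the value of \(Z\) on the first \(k\) vertices. Then
\(f_k=f_{k-1}+p_kzf_{\max(k-2,0)}\), and Lemma~\ref{lem:angle} gives
\(Z(P)\neq0\). It also gives
\(0\leq\varphi_\ell-\varphi_{\ell-1}\leq\theta\), so \(zZ(P-u)/Z(P)\) has an
argument in \([0,\theta]\) when \(u\) is either end of \(P\).

Thus \(G\) is a cycle. Apply \eqref{eq:clique} to an edge \(K\), and let \(P\)
be the path \(G-K\). For \(v\in K\), the graph \(G-N[v]\) is \(P\) with one
end removed. Hence \(Z(G)/Z(P)\) is \(1\) plus a nonnegative combination of
two numbers with arguments in \([0,\theta]\). As \(\theta<\pi\), this is not
zero, a contradiction.
\end{proof}

\subsection{Random orientations}

Let \(S_G(t)\) be the sum of \(t^{\sink(\ori)}\) over all orientations of
\(G\), acyclic or not. Part~(a) below, at \(q=1\), is the real-rootedness
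assertion of \cite[Theorem~3.1]{AS2026}, and part~(b) is
\cite[Theorem~4.3]{AS2026}.

\begin{theorem}\label{thm:clawFree}
Let \(G\) be claw-free.
\begin{enumerate}[(a)]
\item If \(G\) is chordal, and labeled so that every \(B_k\) is a clique, then
all zeros of \(S^a_G(t;q)\) are real and nonpositive for every \(q\geq0\).
\item All zeros of \(S_G(t)\) are real and nonpositive.
\end{enumerate}
\end{theorem}

\begin{proof}
We choose an orientation \(\ori\) at random, and let \(A_v\) be the event that
\(v\) is a sink. We claim that, for every independent set \(I\), the events
\(A_v\) with \(v\in I\) are mutually independent.

For (a), insert each vertex \(k\) at position \(r_k\), where the \(r_k\) are
independent and \(\mathbb P(r_k=r)=q^r/[d_k+1]_q\) for \(0\leq r\leq d_k\). By
Lemma~\ref{lem:insertion}, each acyclic orientation occurs with probability
proportional to \(q^{\asc(\ori)}\), and
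\begin{equation}\label{eq:sinkEvent}
A_v=\{r_v=d_v,\text{ and } r_k<d_k\text{ whenever }v\in B_k\}.
\end{equation}
So \(A_v\) involves \(r_k\) only if \(v\) lies in the clique
\(B_k\cup\{k\}\), and this holds for at most one \(v\in I\). For (b), direct
the edges by independent fair coins. Then \(A_v\) involves only the edges at
\(v\), and each edge meets at most one \(v\in I\). This proves the claim.

Take \(p_v=\mathbb P(A_v)\) and \(z=t-1\). Since sinks are pairwise
nonadjacent,
\begin{equation}\label{eq:expectation}
\mathbb E\,t^{\sink(\ori)}
=\mathbb E\sum_{I\subseteq\Sink(\ori)}z^{|I|}=Z(G).
\end{equation}
The left-hand side is a positive multiple of the polynomial in question, and
it is positive for \(t>0\). Proposition~\ref{prop:independence} and
conjugation exclude nonreal zeros.
\end{proof}

\begin{remark}
In case (a), we read from \eqref{eq:sinkEvent} that
\[
p_v=\frac{q^{d_v}}{[d_v+1]_q}\prod_{k:\,v\in B_k}\frac{[d_k]_q}{[d_k+1]_q},
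\]
and \eqref{eq:expectation} says that
\(S^a_G(1+z;q)=Z(G)\prod_k[d_k+1]_q\). At \(q=1\), this is the explicit
identity in \cite[Theorem~3.1]{AS2026}.
\end{remark}

\end{document}
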